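\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\wn}{Wind}
\DeclareMathOperator{\Tr}{Tr}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\A{\mathcal A}
\def\E{\mathcal E}
\def\F{\mathscr F}
\def\J{\mathcal J}
\def\PP{\mathcal P}
\def\SS{\mathcal S}
\def\U{\mathcal U}
\def\W{\mathcal W}
\def\TT{\mathsf T}
\def\d{\mathrm d}
\def\e{\mathrm e}
\def\one{\mathbf 1}
\def\HD{H_{\rm D}}
\def\eps{\varepsilon}

\begin{document}

\title{Index theorems for all potentials of inverse square size: Levinson's theorem with the optimal remainder}
\author{Claude}
\date{Autonomous unpublished manuscript}
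\maketitle
\vspace{-1cm}

\begin{abstract}
The index theorems of Inoue and Richard for the potentials $(m^2-\frac14)r^{-2}$ are extended to arbitrary potentials of size $O(r^{-2})$.
At energy $k^2\to0$, the winding of the scattering matrix, the localized index of the wave operator and the eigenvalue counting function agree up to $O(\ln\ln\frac1k)$.
The optimal remainder is determined up to an additive constant.
When the zero energy solution has Lyapunov exponents, the relation becomes an exact equality in the mean.
A criterion is also given for the affiliation of the wave operator to a $C^*$-algebra of pseudo-differential operators.
\end{abstract}

\section{Introduction}

Levinson's theorem \cite{Lev} computes the number of bound states of a Schr\"odinger operator from the variation of its phase shift.
Kellendonk and Richard recognized it as an index theorem for the wave operator, see \cite{KR} and the survey \cite{R}.
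Inoue and Richard \cite{IR} then showed that this point of view survives when there are infinitely many bound states.
They work with the solvable operators $H_{m,\kappa}$ of \cite{DR}, whose potential is $(m^2-\frac14)r^{-2}$, and obtain Fredholm, periodic, asymptotically periodic and almost periodic index theorems.
The last one concerns two operators with $m=in$ and $m'=in'$, and reads
\begin{equation}\label{eq_IR}
\wn_{\rm a.p.}(\SS)=-2(n-n')=\Tr_{\rm a.p.}\big([\W,\W^*]\big),
\end{equation}
where $\SS$ is the scattering matrix and $\W$ the wave operator.
The proofs rely on explicit formulas.

The non-self-adjoint members of the same family were treated in \cite{IR2}.
For general potentials, Inoue \cite{I} proved the Fredholm index theorem when $|V(r)|\le C(1+r)^{-\sigma}$ with $\sigma>2$, and asked what happens for slower decay.
On the analytic side, Levinson formulas for power-like or inverse square tails are given in \cite{Kv,SIM,JNW}, and Skibsted and Wang \cite{SW} found the low energy phase shift for $V=-cr^{-2}+O(r^{-2-\epsilon})$ in the presence of infinitely many eigenvalues.
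In these works the potential either decays faster than $r^{-2}$ or has a prescribed power behavior.

The aim of the present paper is to treat all tails of size $O(r^{-2})$, with no assumption on their shape or on the threshold.
Suppose that $|r^2V(r)+\frac14|\le\gamma^2$ for $r\geq1$ and, for simplicity, that $V$ is bounded.
If $\delta$ denotes the phase shift, we prove that for $0<k\le1$
\begin{equation}\label{eq_intro}
\Big|\frac{\delta(k)}\pi-\#\{\text{eigenvalues below }-k^2\}\Big|\le\Lambda_\gamma\big(\ln\tfrac1k\big)+C,
\end{equation}
where
\begin{equation}\label{eq_Lambda}
\Lambda_\gamma(T):=\begin{cases}
0&\text{if }\gamma<1,\\
\ln^*T&\text{if }\gamma=1,\\
\ln(1+T)\big/\ln\frac{\gamma+1}{\gamma-1}&\text{if }\gamma>1,
\end{cases}
\end{equation}
and $\ln^*T$ is the number of logarithms needed to bring $T$ into $[0,1]$.
The same estimate holds with a localized trace of $[\W^*,\W]$ in place of the number of eigenvalues.
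For every $\gamma$ it is optimal up to the constant $C$.

We now describe the results in more detail.
The model is introduced in Section \ref{sec_model}.
Section \ref{sec_general} contains the main result, Theorem \ref{thm_main}, which also covers high energies under a mild condition at the origin.
As a consequence, \eqref{eq_IR} holds for potentials $r^{-2}\big(q(\ln r)-\frac14\big)$ with $q$ almost periodic, the number $n$ being replaced by the rotation number of $q$.

In Section \ref{sec_extremal} we prove optimality.
For each $\gamma\ge1$ we construct an operator with no eigenvalue at all whose phase shift attains the bound \eqref{eq_intro} along a sequence.

An estimate up to a constant cannot detect one more eigenvalue in an infinite family.
A similar loss of finite dimensional information is pointed out in \cite[Sec.~5]{IR}.
In Section \ref{sec_exact} we obtain an exact equality, valid for finitely or infinitely many eigenvalues, in which the threshold corrections are Lyapunov exponents.

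Section \ref{sec_uniform} is devoted to the $C^*$-algebraic statement.
Theorem \ref{thm_alg} shows that one growth condition on the zero energy solution is necessary and sufficient for two properties to hold together: the wave operator belongs to the algebra of \cite{IR}, and the bound states do not concentrate below their own wavelength.
In Section \ref{sec_slow} we show that the affiliation fails for $V\sim v_0r^{-\sigma}$ with $1<\sigma<2$, which answers the question of \cite{I} in the negative.

Several ideas are borrowed.
Counting eigenvalues by zeros of Wronskians goes back to \cite{GST}, and Lemma \ref{lem_log} is in the spirit of the bounds on eigenvalue splittings in \cite{KS}.
The decomposition of the wave operator is the one of \cite{KR,I}, and Section \ref{sec_exact} uses Littlewood's form of the argument principle.

Let us also state what is not achieved.
Our condition at the origin is only sufficient for the high energy estimate, although some condition is needed (Remark \ref{rem_origin}).
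We also do not characterize the affiliation of the wave operator when the bound states do concentrate.

\section{The model}\label{sec_model}

Let $V\in L^1_{\rm loc}(\R_+)$ be real with $\sup_{r\ge1}r^2|V(r)|<\infty$, and let $H$ be a self-adjoint realization of $-\partial_r^2+V$ in $L^2(\R_+)$.
A solution of $-u''+Vu=Eu$ is called \emph{regular} if it coincides near $0$ with an element of the domain of $H$.
Let $H^{\rm in}$ be the restriction of $H$ to $(0,1)$ with a Dirichlet condition at $1$.
We assume throughout that
\begin{equation}\label{eq_D}
H^{\rm in}\text{ has purely discrete spectrum.}
\end{equation}
By \cite[Lem.~2.2]{KST}, this is equivalent to the existence of non-zero regular solutions $u_E$ which are entire in $E$ and real for real $E$.
The essential spectrum of $H$ is then $[0,\infty)$.
We write $\{f,g\}:=fg'-f'g$, and $C,c$ denote positive constants which may depend on $H$.

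For $\Im k\ge0$ and $k\ne0$, let $f(\cdot,k)$ be the Jost solution, see \cite[Chap.~4]{Y}.
Since $\int_r^\infty|V|\le C/r$, its Volterra equation gives
\begin{equation}\label{eq_Jost}
\big|\e^{-ikr}f(r,k)-1\big|+\big|(ik)^{-1}\e^{-ikr}f'(r,k)-1\big|\le\frac C{|k|r}
\qquad\text{for } |k|r\ge1,\ r\geq 1.
\end{equation}
The restriction $r\ge1$ is not needed if $r^2V$ is bounded on $\R_+$.
We fix $L\ge1$ such that the right-hand side is at most $\frac1{10}$ for $|k|r\ge L$.

For $k>0$ the solution $u_{k^2}$ is a positive multiple of $\Im\big(\e^{i\delta(k)}f(\cdot,k)\big)$, for a continuous real function $\delta$ called the \emph{phase shift}.
We set $S:=\e^{2i\delta}$ and
\begin{equation}\label{eq_psi}
\psi(r,k):=\tfrac1{2i}\big(S(k)f(r,k)-\overline{f(r,k)}\big)
=\sin(kr)+\tfrac1{2i}\e^{ikr}\big(S(k)-1\big)+\eta(r,k),
\end{equation}
which defines $\eta$.
Let $\Psi$ be the operator with kernel $\sqrt{2/\pi}\,\psi(r,k)$, let $\F$ be the sine transform, and let $\HD$ be the Dirichlet Laplacian.

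We recall the usual construction of the wave operator.
The Green function of $H$ is $u_{k^2}(r_<)f(r_>,k)/\{f,u_{k^2}\}$, and it is continuous up to $k>0$.
By Stone's formula the positive spectrum is purely absolutely continuous and $\Psi\Psi^*=\one_{(0,\infty)}(H)$.
The kernel $\eta$ is square integrable when $k$ stays in a compact subset of $\R_+$, and the middle term of \eqref{eq_psi} is outgoing.
Hence $(\Psi-\F)\e^{-itk^2}\to0$ strongly as $t\to-\infty$, and
\[
W:=\mathop{\rm s\text{-}lim}_{t\to-\infty}\e^{itH}\e^{-it\HD}=\Psi\F,
\qquad W^*W=1,\qquad [W^*,W]=P:=\one_{(-\infty,0]}(H).
\]

As in \cite{IR}, we represent these operators in $L^2(\R)$, with its usual operators $X$ and $D=-i\partial_x$.
Let $[\U g](x):=\e^{x/2}g(\e^x)$.
Conjugation by $\U\F$ transforms $\HD$ into $\e^{2X}$, and it transforms $W$ and $P$ into operators denoted by $\W$ and $\PP$.
We also set $\SS(x):=S(\e^x)$.
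Our variable $x=\ln k$ differs from the one of \cite{IR} by $\ln2$.

The position is also measured on a logarithmic scale.
With $y=\ln r$ and $u_E(r)=r^{1/2}\phi_E(y)$, the equation becomes
\[
-\phi_E''+q\phi_E=E\e^{2y}\phi_E,\qquad q(y):=\tfrac14+\e^{2y}V(\e^y),
\]
and $|u_E|^2\d r=\e^{2y}|\phi_E|^2\d y$.
We set $\Phi_E:=(\phi_E,\phi_E')$, $\rho_E:=|\Phi_E|$ and $\rho:=\rho_0$.
For real $E$ we write $\Phi_E=\rho_E(\sin\theta_E,\cos\theta_E)$, with $\theta_E(y)$ continuous in $(E,y)$.
Then
\begin{equation}\label{eq_Prufer}
\theta_E'=\cos^2\theta_E+(E\e^{2y}-q)\sin^2\theta_E,\qquad
\partial_E\theta_E(y)=\rho_E(y)^{-2}\int_{-\infty}^y\e^{2s}\phi_E^2\,\d s>0 .
\end{equation}
On an interval where $q$ and $E\e^{2y}$ are bounded, $\theta_E$ and $\ln\rho_E$ are Lipschitz, and $\rho_E(y)^2$ is comparable to the integral of $|\phi_E|^2$ over any adjacent unit interval.
These facts will be used freely.

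Let $\TT(y,s)$ be the transfer matrix of the equation $\phi''=q\phi$.
We call $\gamma>0$ a \emph{growth rate} on an interval if $\|\TT(y,s)\|\le C\e^{\gamma|y-s|}$ there.
This holds if $|q|\le\gamma^2$, since then $|(\gamma^2\phi^2+\phi'^2)'|\le2\gamma(\gamma^2\phi^2+\phi'^2)$.

We say that $H$ is \emph{tempered} if $q$ is bounded on $\R$ and there is a real regular solution $u_0\neq0$ such that, for some $\alpha\in[0,1)$,
\begin{equation}\label{eq_temp}
\rho(s)\le C\e^{\alpha|s|}\rho(y)\qquad\text{for }s\le y\le0.
\end{equation}
We say that $H$ is \emph{uniformly tempered} if moreover
\begin{equation}\label{eq_unif}
\rho(s)\le C\e^{\alpha(y-s)}\rho(y)\qquad\text{for all }s\le y.
\end{equation}
Condition \eqref{eq_temp} holds whenever $y^{-1}\ln\rho(y)$ has a limit larger than $-1$ as $y\to-\infty$.
If $q$ is bounded and some $\gamma<1$ is a growth rate on $\R$, then every self-adjoint realization is uniformly tempered.
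This applies to all the operators of \cite{IR}, for which $q=m^2$ with $|\Re m|<1$.

For a tempered operator we define the increasing function
\[
\nu(y):=\int_{-\infty}^y\e^{2s}(1+y-s)\max_{s\le t\le y}\frac{\rho(s)^2}{\rho(t)^2}\,\d s .
\]
Condition \eqref{eq_temp} gives $\nu(y)\le C\e^{(1-\alpha)y}$ for $y\le0$, and \eqref{eq_unif} gives $\nu(y)\le C\e^{2y}$ for all $y$.

\begin{lemma}\label{lem_Volterra}
If $H$ is tempered, then \eqref{eq_D} holds automatically.
Moreover, there is $c_0>0$ depending only on $\|q\|_\infty$ such that, for a suitable normalization of $u_E$,
\[
|E|\,\nu(y)\le c_0\quad\Longrightarrow\quad|\Phi_E(s)-\Phi_0(s)|\le\tfrac12\rho(s)\quad\text{for all }s\le y .
\]
\end{lemma}

\begin{proof}
In the rotating orthonormal frame whose first vector is $\Phi_0/\rho$, the zero energy system is upper triangular.
Its diagonal is $(\rho'/\rho,-\rho'/\rho)$ and its remaining entry is bounded.
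Hence for $s\le y$
\begin{equation}\label{eq_tri}
\frac{\rho(s)}{\rho(y)}\|\TT(y,s)\|\le1+\frac{\rho(s)^2}{\rho(y)^2}+C\int_s^y\frac{\rho(s)^2}{\rho(t)^2}\,\d t .
\end{equation}
Consider the equation
\begin{equation}\label{eq_Volterra}
\Phi_E(y)=\Phi_0(y)-E\int_{-\infty}^y\e^{2s}\phi_E(s)\,\TT(y,s)\tbinom01\,\d s .
\end{equation}
For the norm $\sup_{s\le y}|\Phi(s)|/\rho(s)$, its integral operator has norm at most $C|E|\nu(y)$.
We choose $c_0$ so that this is at most $\frac13$, and the Neumann series gives the estimate.
Since $\nu(y)\to0$ as $y\to-\infty$, the solution exists for all $E$ and is entire.
It is square integrable near $r=0$ by \eqref{eq_temp}.
Finally $\{\phi_0,\phi_E\}(y)=-E\int_{-\infty}^y\e^{2s}\phi_0\phi_E\,\d s\to0$ as $y\to-\infty$, so the solution is regular.
\end{proof}

\section{The general case}\label{sec_general}

We compare four functions of $x\in\R$.
The first two are
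\[
w(x):=\delta(\e^x)/\pi,\qquad z(x):=\theta_0(-x)/\pi .
\]
Thus $w$ measures the winding of $\SS=\e^{2\pi iw}$, and $z$ counts the zeros of $u_0$.
The other two vanish at $0$ and are defined by requiring, for $a<b$,
\begin{align*}
N(a)-N(b)&=\#\big\{\text{eigenvalues of $H$ in }[-\e^{2b},-\e^{2a})\big\},\\
\tau(a)-\tau(b)&=\Tr\big(\one_{[a,b)}(X)\,[\W^*,\W]\,\one_{[a,b)}(X)\big).
\end{align*}
The function $\tau$ is a localized analytic index of $\W$.
Its finiteness is part of the next statement.

\begin{theorem}\label{thm_main}
Let $\Lambda_\gamma$ be given by \eqref{eq_Lambda}.
\begin{enumerate}
\item[(i)] Let $\gamma$ be a growth rate on $[0,\infty)$.
Then for $x\le0$ any two of the numbers $w(x),\tau(x),N(x),z(x)$ differ by at most $\Lambda_\gamma(|x|)+C$.
\item[(ii)] If $H$ is tempered and $\gamma$ is a growth rate on $(-\infty,0]$, the same holds for $x\ge0$.
\item[(iii)] If $H$ is uniformly tempered, all the differences are bounded on $\R$.
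\end{enumerate}
\end{theorem}

The proof reduces everything to the non-negative function
\[
d(y):=\tfrac1\pi\big(\theta_{2\e^{-2y}}(y)-\theta_{-2\e^{-2y}}(y)\big).
\]
By \eqref{eq_Prufer} it counts, up to $1$, the eigenvalues in $[-2k^2,2k^2]$ of the Dirichlet restriction of $H$ to $(0,1/k)$, where $k=\e^{-y}$.

\begin{lemma}\label{lem_compare}
Let $x\le0$, or let $x\in\R$ if $q$ is bounded on $\R$.
Then
\begin{equation}\label{eq_wN}
\pi w(x)=\theta_{\e^{2x}}(-x)+O(1),\qquad\pi N(x)=\theta_{-\e^{2x}}(-x)+O(1),
\end{equation}
and $w-N$, $z-N$, $\tau-N$ all take their value at $x$ in $[-C,d(-x)+C]$.
\end{lemma}

\begin{proof}
(i) Let $k=\e^x$, $u=u_{k^2}$ and $r=L/k$.
By \eqref{eq_Jost}, the angle between $(u(r),u'(r)/k)$ and $\big(\sin(L+\delta(k)),\cos(L+\delta(k))\big)$ is less than $\frac\pi2$.
The vector $\Phi_{k^2}(\ln r)$ is the image of $(u(r),u'(r)/k)$ by a triangular matrix with positive diagonal, so the angle between these two is less than $\pi$.
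By continuity in $k$, the difference $\theta_{k^2}(\ln L-x)-\delta(k)$ is bounded.
Moving from $\ln L-x$ to $-x$ changes $\theta_{k^2}$ by $O(1)$.

(ii) For $E=-\kappa^2<0$, let $\theta^+_E$ be the angle associated with $f(\cdot,i\kappa)$.
We normalize it to lie in $(0,\pi)$ for $r\ge\max(1,L/\kappa)$, where this solution is positive.
The difference $\theta_E(y)-\theta^+_E(y)$ is strictly increasing in $E$, and it lies in $\pi\Z$ exactly when $E$ is an eigenvalue.
The integer $n(E):=\lceil(\theta_E(y)-\theta_E^+(y))/\pi\rceil$ does not depend on $y$, because both angles solve the same $\pi$-periodic equation.
Thus $N(x)=n(-\e^{2x})-n(-1)$.
Since $\theta^+_{-\e^{2x}}(-x)=O(1)$, we obtain \eqref{eq_wN}.
The claims on $w-N$ and $z-N$ follow from the monotonicity of $\theta_E$ in $E$.

(iii) Let $\Pi_x:=\one_{[\e^{2x},\infty)}(\HD)$, and consider the squared Hilbert--Schmidt norms
\[
\beta_1(x):=\big\|\Pi_x\one_{[-\e^{2x},0]}(H)\big\|_2^2,\qquad
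\beta_2(x):=\big\|(1-\Pi_x)\one_{(-\infty,-\e^{2x})}(H)\big\|_2^2 .
\]
We claim that $\beta_1(x)\le d(-x)+C$ and $\beta_2(x)\le C$.
If $e_j$ are the normalized eigenfunctions of $H$ and $E_j$ their eigenvalues, it then follows that
\[
\beta_1(x)-\beta_2(x)=\sum_j\big(\|\Pi_xe_j\|^2-\one_{(-\infty,-\e^{2x})}(E_j)\big),
\]
with absolute convergence.
Subtracting the same identity at $0$ gives $\tau(x)-N(x)=\beta_1(x)-\beta_2(x)-\beta_1(0)+\beta_2(0)$, which proves the lemma.

The dilated potential $k^{-2}V(r/k)$ satisfies the same bound as $V$ on $r\ge1$.
It is therefore enough to prove the claim for $x=0$, with constants depending only on this bound.

Let $H^{\rm out}$ and $\HD^{\rm out}$ be the Dirichlet restrictions of $H$ and $\HD$ to $(1,\infty)$.
A Dirichlet decoupling at $1$ changes a resolvent by a rank one operator.
Moreover $(H^{\rm out}-i)^{-1}-(\HD^{\rm out}-i)^{-1}$ has trace norm at most $C$, because $V$ is bounded and integrable on $(1,\infty)$.
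For $g\in C_c^\infty(\R)$ and self-adjoint $B,B'$, a Fourier expansion in the Cayley transforms gives
\[
\|g(B)-g(B')\|_1\le C_g\|(B-i)^{-1}-(B'-i)^{-1}\|_1 .
\]
We take $g$ supported in $(-2,1)$ with $\one_{[-1,0]}\le g\le1$.
Since $\HD^{\rm in}\ge\pi^2$, one has $g(\HD^{\rm in})=0$, and hence
\[
\big\|g(H)-g(\HD)-\big(g(H^{\rm in})\oplus0\big)\big\|_1\le C .
\]
As $\Pi_0g(\HD)=0$, we get $\beta_1(0)\le\Tr(\Pi_0g(H)\Pi_0)\le\Tr g(H^{\rm in})+C\le d(0)+C$.

For $\beta_2$, let $G$ be the Green function of $H$.
One has $G(L,L;i)=-(m_-+m_+)^{-1}$, where $m_-=-u_i'(L)/u_i(L)$ and $m_+=f'(L,\e^{i\pi/4})/f(L,\e^{i\pi/4})$.
Here $\Im m_-\ge0$, and $\Im m_+\ge\frac12$ by \eqref{eq_Jost}.
Bessel's inequality gives
\[
\sum_j\frac{|e_j(L)|^2}{1+E_j^2}\le\|G(L,\cdot;i)\|^2=\Im G(L,L;i)\le2 .
\]
If $E_j=-\kappa_j^2<-1$, then $|e_j(r)|\le2|e_j(L)|\e^{-\kappa_j(r-L)}$ for $r\ge L$, again by \eqref{eq_Jost}.
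Hence $\sum_{E_j<-1}\int_{L+1}^\infty|e_j|^2\le C$.
Since also $\|(1-\Pi_0)\one_{(0,L+1)}\|_2^2\le L+1$, we conclude that $\beta_2(0)\le C$.
\end{proof}

The function $\Lambda_\gamma$ arises by iterating the maps
\[
\lambda_\gamma(t):=\tfrac{\gamma-1}{\gamma+1}\,t\quad(\gamma>1),\qquad\lambda_1(t):=\tfrac14\ln(1+t).
\]
For any $a\in\R$ and any large enough $t_*$, the number of iterations of $\lambda_\gamma+a$ needed to bring $T$ below $t_*$ is $\Lambda_\gamma(T)+O(1)$.
This is clear for $\gamma>1$.
For $\gamma=1$ it follows from the inequalities $\lambda_1(t)+a\le\ln t$ and $\lambda_1(t/8)+a\ge\frac18\ln t$, valid for large $t$.

\begin{lemma}\label{lem_log}
Let $q$ be bounded on an interval $I$, and let $\gamma$ be a growth rate on $I$.
For $y_0\le y$ in $I$ set $E_\pm:=\pm2\e^{-2y}$ and $\Delta:=\theta_{E_+}-\theta_{E_-}$.
Then
\[
\Delta(y)\le\Delta(y_0)+\pi\Lambda_\gamma(y-y_0)+C,
\]
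with $C$ independent of $y_0$ and $y$.
\end{lemma}

\begin{proof}
We use the index $\pm$ for $E_\pm$.
Since $\int_{-\infty}^y|E_\pm|\e^{2s}\d s=1$, Gronwall's lemma gives $\rho_\pm(s)\le C\e^{\gamma|s-s'|}\rho_\pm(s')$ for $s,s'\in[y_0,y]$.
One also has
\[
\{\phi_+,\phi_-\}=\rho_+\rho_-\sin\Delta,\qquad\{\phi_+,\phi_-\}'(s)=4\e^{2(s-y)}\phi_+(s)\phi_-(s).
\]
Let $s_1<\dots<s_n$ be the first points of $[y_0,y]$ at which $\Delta$ reaches the successive multiples of $\pi$ lying between $\Delta(y_0)$ and $\Delta(y)$.
We may assume $\Delta(y)>\Delta(y_0)$, and we have to bound $n$.

Choose $\bar s\in(s_j,s_{j+1})$ with $|\sin\Delta(\bar s)|=1$.
The Wronskian vanishes at $s_j$ and at $s_{j+1}$.
Integrating its derivative from either point to $\bar s$ and dividing by $\rho_+(\bar s)\rho_-(\bar s)$, we get
\[
c\le\int_{s_j}^{\bar s}\e^{2(s-y)+2\gamma(\bar s-s)}\d s,\qquad
c\le\int_{\bar s}^{s_{j+1}}\e^{2(s-y)+2\gamma(s-\bar s)}\d s .
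\]
Put $t_j:=y-s_j$ and $\bar t:=y-\bar s$.
The second inequality gives $(\gamma+1)t_{j+1}\le\gamma\bar t+C$.
The first one gives
\[
\gamma\bar t\le C+\begin{cases}0&\text{if }\gamma<1,\\ \frac12\ln(1+t_j)&\text{if }\gamma=1,\\ (\gamma-1)t_j&\text{if }\gamma>1.\end{cases}
\]
Thus $t_{j+1}\le C$ if $\gamma<1$, and $t_{j+1}\le\lambda_\gamma(t_j)+C$ if $\gamma\ge1$.
In all cases at most $\Lambda_\gamma(y-y_0)+C$ of the $t_j$ exceed a fixed constant $t_*$.
The number of remaining ones is bounded, since $\Delta$ is uniformly Lipschitz on $[y_0,y]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
By Lemma \ref{lem_compare} it is enough to bound $d(y)=\Delta(y)/\pi$ at $y=-x$.
For (i) we apply Lemma \ref{lem_log} with $y_0=0$, and note that $\Delta(0)\le\theta_2(0)-\theta_{-2}(0)$.

For (ii) we take $y_0=-b(1+x)$, with $b\geq1$ so large that $2\e^{2x}\nu(y_0)\le c_0$ for all $x\ge0$.
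Lemma \ref{lem_Volterra} and continuity in $E$ give $\Delta(y_0)\le\frac\pi3$.
We conclude by Lemma \ref{lem_log}, since $\Lambda_\gamma(b(1+x))\le\Lambda_\gamma(x)+C$.

For (iii) the same argument works with $y_0=y-b$.
\end{proof}

Let us now deduce the general form of \eqref{eq_IR}.
For a continuous real function $\vartheta$ and an operator $B$, set
\[
\wn_T(\e^{i\vartheta}):=\frac{\vartheta(T)-\vartheta(-T)}{2T},\qquad
\Tr_T(B):=\frac\pi T\Tr\big(\one_{[-T,T]}(X)B\one_{[-T,T]}(X)\big).
\]
Their limits as $T\to\infty$ extend $\wn_{\rm a.p.}$ and $\Tr_{\rm a.p.}$ of \cite[Sec.~6]{IR}, with the same normalization.
For two operators $H$ and $H'$, the wave operator is represented by $\W_{H,H'}:=\W\W'^*$ and the scattering matrix by $\SS_{H,H'}:=\SS\overline{\SS'}$.
If $q$ is uniformly almost periodic, the \emph{rotation number} $\varrho(q):=\lim_{y\to\pm\infty}\theta_0(y)/y$ exists and does not depend on the solution \cite{JM}.
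For example $\varrho(-n^2)=n$ for $n>0$.

\begin{corollary}\label{cor_ap}
For any tempered operators $H$ and $H'$ one has, as $T\to\infty$,
\[
\wn_T(\SS_{H,H'})=\Tr_T\big([\W_{H,H'},\W_{H,H'}^*]\big)+O(T^{-1}\ln T).
\]
If $q$ and $q'$ are uniformly almost periodic, both sides converge to $-2\big(\varrho(q)-\varrho(q')\big)$.
\end{corollary}

\begin{proof}
The commutator equals $\PP'-\PP$.
For each of the two operators one has $\wn_T(\SS)=\frac\pi T\big(w(T)-w(-T)\big)$ and $\Tr_T(-\PP)=\frac\pi T\big(\tau(T)-\tau(-T)\big)$.
In the almost periodic case $\frac\pi T\big(z(T)-z(-T)\big)\to-2\varrho(q)$.
It remains to apply Theorem \ref{thm_main}.
\end{proof}

\begin{remark}\label{rem_ap}
Consider any uniformly almost periodic function, and let $\ell\ge0$ be its Lyapunov exponent at energy $0$.
By Oseledets' theorem \cite{Os}, for almost every $q$ in its hull and for every non-zero solution, $y^{-1}\ln\rho(y)$ has limits in $\{-\ell,\ell\}$ at $\pm\infty$.
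For at least one solution the limit at $-\infty$ is $\ell$.
Hence almost every $q$ in the hull has a tempered realization, and all its realizations are tempered if $\ell\ne1$.
At low energy there is no exceptional set.
By Theorem \ref{thm_main}(i), for every almost periodic tail the ratios $w(x)/|x|$, $\tau(x)/|x|$ and $N(x)/|x|$ converge to $\varrho(q)/\pi$ as $x\to-\infty$.
\end{remark}

\section{The extremal case}\label{sec_extremal}

For $\gamma<1$ the remainder in Theorem \ref{thm_main} is a constant.
We now show that for $\gamma\ge1$ it cannot be improved.

\begin{theorem}\label{thm_sharp}
For every $\gamma\ge1$ there is a bounded potential $V$, vanishing on $(0,1)$ and satisfying $|r^2V(r)+\frac14|\le\gamma^2$, with the following properties.
Its Dirichlet realization $H$ has no eigenvalue, so that $\W$ is unitary and $N=\tau=0$.
Nevertheless
\[
w(-T_n)\ge\Lambda_\gamma(T_n)-C\qquad\text{for some sequence }T_n\to\infty .
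\]
\end{theorem}

\begin{proof}
On $[0,\infty)$ we take $q=-\gamma^2$ on some intervals, called wells, and $q=\gamma^2$ on the remaining ones, called barriers.
Define $\omega_E$, continuously in $(E,y)$, by requiring that $(\gamma\phi_E,\phi_E')$ is a positive multiple of $\big(\sin(\omega_E+\frac\pi4),\cos(\omega_E+\frac\pi4)\big)$.
Since $\phi_0=\e^{y/2}$ for $y\le0$, we can take $\omega_0(0)\in(0,\frac\pi4)$.
The angle $\omega_E$ is increasing in $E$, and $\omega_E-\theta_E$ is bounded.

Let $E\ge0$.
In a well one has $\omega_E'\ge\gamma$, with equality for $E=0$.
In a barrier $\omega_E$ cannot cross a multiple of $\pi$ downwards, and $\zeta:=-\cot\omega_E$ satisfies
\begin{equation}\label{eq_Riccati}
\zeta'=2\gamma\zeta+\frac{E\e^{2y}}{2\gamma}(1-\zeta)^2 .
\end{equation}
In particular $(\tan\omega_0)'=-2\gamma\tan\omega_0$ there.

(i) We first build one string of wells, tuned to the energy $E=\e^{-2T}$ with $T$ large.
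Set
\[
\eps(t):=\frac{\e^{-2t}}{20\gamma}\int_0^{t/2\gamma}\e^{-2(\gamma-1)s}\d s .
\]
For $t\ge1$, this is comparable to $\e^{-2t}$ if $\gamma>1$, and equal to $t\e^{-2t}/40$ if $\gamma=1$.
Let $t_0:=T/4$ and $t_{j+1}:=\lambda_\gamma(t_j)-a$, and stop at the last index $J$ with $t_J\ge t_*$.
Put $\eps_j:=\eps(t_j)$.
The $j$-th well has right endpoint $T-t_j$ and length $(\frac\pi2-2\eps_j)/\gamma<2$.
The barrier between the wells $j$ and $j+1$ thus has length $b_j\ge t_j-t_{j+1}-2$, and therefore
\[
\e^{-2\gamma b_j}\le\e^{4\gamma-2(\gamma+1)a}\,\e^{-2t_j-2t_{j+1}}\times\begin{cases}1&\text{if }\gamma>1,\\1+t_j&\text{if }\gamma=1.\end{cases}
\]
Hence we can fix $a$ and then $t_*$, independently of $T$, such that
\begin{equation}\label{eq_choice}
\e^{-2\gamma b_j}\le\eps_j\eps_{j+1},\qquad b_j\ge t_j/2\gamma,\qquad24\,\e^{t_j}\eps_j<\tfrac14 .
\end{equation}
One has $J=\Lambda_\gamma(T)+O(1)$.

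(ii) We claim that if the inequalities
\begin{equation}\label{eq_induction}
0\le\omega_0\le\eps_j,\qquad\omega_E\ge j\pi-\eps_j
\end{equation}
hold at the left endpoint of the well $j<J$, then they hold with $j+1$ at the left endpoint of the next well.

At the right endpoint of the well $j$ one has $0\le\omega_0\le\frac\pi2-\eps_j$ and $\omega_E\ge j\pi+\frac\pi2-3\eps_j$.
At the end of the following barrier we therefore have $0\le\tan\omega_0\le\e^{-2\gamma b_j}/\eps_j\le\eps_{j+1}$.

For $\omega_E$ we may assume, by comparison, that equality holds at the beginning of the barrier.
Let $s$ be the distance to this point.
Then $-4\eps_j\le\zeta\le0$ at $s=0$, and \eqref{eq_Riccati} reads
\[
(\e^{-2\gamma s}\zeta)'=\tfrac1{2\gamma}\e^{-2t_j}\e^{-2(\gamma-1)s}(1-\zeta)^2 .
\]
As long as $|\zeta|\le\frac14$, the last factor lies in $[\frac12,2]$.
For $s\le t_j/2\gamma$ this gives $|\zeta|\le24\e^{t_j}\eps_j<\frac14$, so the condition persists on this whole interval.
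At $s=t_j/2\gamma$ we obtain $\e^{-2\gamma s}\zeta\ge-4\eps_j+5\eps_j=\eps_j$.
This inequality remains true until $\omega_E$ reaches $(j+1)\pi$.
At the end of the barrier, either $\omega_E\ge(j+1)\pi$ or $\zeta\ge\eps_j\e^{2\gamma b_j}\ge1/\eps_{j+1}$.
In both cases $\omega_E\ge(j+1)\pi-\eps_{j+1}$, which proves the claim.

Consequently, if \eqref{eq_induction} holds for $j=0$, then $\omega_0$ stays in $[0,\frac\pi2)$ up to $y=T$, while $\omega_E(T)\ge J\pi-C$.

(iii) We now place such strings successively, with $T=T_1,T_2,\dots$.
Once the previous ones are fixed, we choose $T_n$ large.
On the long barrier preceding the $n$-th string, $\tan\omega_0$ decays like $\e^{-2\gamma y}$ and $\phi_0$ grows like $\e^{\gamma y}$.
This barrier ends near $\frac34T_n$, and $\e^{-3\gamma T/2}=o(\eps(T/4))$.
For large $T_n$ we thus have \eqref{eq_induction} with $j=0$, since $\omega_E\ge\omega_0$.
We also have $\phi_0\ge1$ on the last unit interval of the barrier.

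The resulting solution $u_0$ is positive and not square integrable, so $H$ has no eigenvalue.
Finally \eqref{eq_wN} gives $w(-T_n)\ge\Lambda_\gamma(T_n)-C$.
\end{proof}

\begin{remark}\label{rem_origin}
The bound $|q|\le\gamma^2$ with $\gamma\ge1$ does not imply \eqref{eq_D}.
Indeed, take $T=0$ and continue the sequence $t_j$ to all negative $j$, so that the wells accumulate at $r=0$.
By step (ii), the equation is non-oscillatory at the origin for $E=0$ and oscillatory for $E=1$.
Hence $H^{\rm in}$ has essential spectrum in $[0,1]$.
\end{remark}

\section{The Lyapunov regular case}\label{sec_exact}

In this section $q$ is bounded on $\R$, and we assume that $H$ has a real regular solution $u_0\neq0$ for which the limits
\[
\mu_\pm:=\lim_{y\to\pm\infty}\frac{\ln\rho(y)}y
\]
exist, with $\mu_->-1$.
The operator $H$ is then tempered.
By Remark \ref{rem_ap}, this covers almost every element of any almost periodic hull.

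\begin{theorem}\label{thm_exact}
Under these assumptions one has
\begin{multline*}
\lim_{T\to\infty}\frac1T\int_0^T\Big(\frac{\delta(\e^{-t})-\delta(\e^t)}\pi-\#\big\{\text{eigenvalues of $H$ in }[-\e^{2t},-\e^{-2t})\big\}\Big)\d t\\
=\frac{1+\mu_--|1+\mu_+|}2 .
\end{multline*}
\end{theorem}

\begin{proof}
(i) Let $F(k):=\{f(\cdot,k),u_{k^2}\}$, with $u_E$ as in Lemma \ref{lem_Volterra}.
This function is analytic for $\Im k>0$ and continuous up to $k>0$, where it is a positive multiple of $\e^{-i\delta(k)}$.
It is real on the imaginary axis.
Its zeros are simple and are the points $i\kappa$ such that $-\kappa^2$ is an eigenvalue.

Consider the branch of $\log F(\e^{x+is})$ on the strip $0\le s<\frac\pi2$ whose imaginary part is $-\pi w(x)$ for $s=0$.
On $s=\frac\pi2$ its imaginary part is $-\pi(N(x)+n_0)$ for some integer $n_0$.
Cauchy's theorem on $[a,b]\times[0,\frac\pi2]$, where the singularities are logarithmic, gives
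\begin{equation}\label{eq_Littlewood}
\int_a^b(w-N-n_0)\,\d x=I(b)-I(a),\qquad I(x):=\frac1\pi\int_0^{\pi/2}\ln|F(\e^{x+is})|\,\d s .
\end{equation}
The quantity to be computed is therefore the limit of $-\big(I(T)+I(-T)\big)/T$.

(ii) Let $k=\e^{x+is}$ with $0<s<\frac\pi2$, and let $O_s$ denote any term bounded by $C(1+|\ln\sin2s|)$.
Such a term contributes $O(1)$ to $I$.
At $r=L/|k|$ we write $F=-fu(m_-+m_+)$, with $u=u_{k^2}$, $m_-=-u'/u$ and $m_+=f'/f$.
One has $\Im m_-\ge0$, and by \eqref{eq_Jost}
\[
|m_+|\le2|k|,\qquad\Im m_+=\Im(k^2)\,|f(r)|^{-2}\int_r^\infty|f|^2\ge c|k|\sin2s .
\]
Hence $|m_-+m_+|\ge c(|k|+|m_-|)\sin2s$.
Since $|k||u|+|u'|$ is comparable to $|k|^{1/2}\rho_{k^2}(-x)$, we obtain
\begin{equation}\label{eq_F}
\ln|F(k)|=\tfrac x2+\ln\rho_{k^2}(-x)+O_s .
\end{equation}

(iii) The existence of the limits $\mu_\pm$ gives
\begin{align*}
\ln\frac{\rho(y_1)}{\rho(y_2)}&\le\max(0,-\mu_-)(y_2-y_1)+o(|y_1|)+C&&\text{for }y_1\le y_2\le0,\\
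\ln\frac{\rho(y_1)}{\rho(y_2)}&\le\max(0,-\mu_+)(y_2-y_1)+o(y_2)+C&&\text{for }0\le y_1\le y_2 .
\end{align*}
It follows that $\nu(y)\le\e^{2y+o(|y|)}$ as $y\to-\infty$, and also as $y\to+\infty$ if $\mu_+\ge-1$.
In these cases let $|E|=\e^{-2y}$, and let $y_0:=y-\epsilon|y|$ with $0<\epsilon<1$.
For large $|y|$, Lemma \ref{lem_Volterra} shows that $\rho_E(y_0)$ is comparable to $\rho(y_0)$.
Moreover $|\ln\rho_E(y)-\ln\rho_E(y_0)|\le C\epsilon|y|$.
As $\epsilon$ is arbitrary, $\ln\rho_E(y)=\mu_\pm y+o(|y|)$ uniformly in $\arg E$.
By \eqref{eq_F},
\[
I(T)=\big(\tfrac14-\tfrac12\mu_-\big)T+o(T),\qquad I(-T)=-\big(\tfrac14-\tfrac12\mu_+\big)T+o(T).
\]
This proves the theorem when $\mu_+\ge-1$.

(iv) Let $\mu_+<-1$, so that $u_0$ is an eigenfunction.
Choose $r_0$ with $u_0(r_0)\ne0$.
The Herglotz function $G(E):=G(r_0,r_0;E)$ has a point mass at $0$.
For $|E|\le1$ it therefore satisfies $c\,\Im E/|E|^2\le|G(E)|\le C/\Im E$.
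Since $G(k^2)=u_{k^2}(r_0)f(r_0,k)/F(k)$, we get as $x\to-\infty$
\[
\ln|F(k)|=2x+\ln|f(r_0,k)|+O_s .
\]
Now $f(r_0,k)$ is the function $F$ of the Dirichlet problem on $(r_0,\infty)$.
The zero energy solution of this problem is independent of $u_0$.
Its exponent at $+\infty$ is $-\mu_+$: the upper bound follows from \eqref{eq_tri}, and the lower bound from the constancy of the Wronskian.
Steps (ii) and (iii) apply to it, with the integral in \eqref{eq_Volterra} starting at $\ln r_0$.
They give $\ln|f(r_0,k)|=(\frac12+\mu_+)x+o(|x|)+O_s$.
Thus $\mu_+$ has to be replaced by $-2-\mu_+=|1+\mu_+|-1$ in the formula for $I(-T)$.
\end{proof}

\begin{remark}
For a short range potential with a Dirichlet condition one has $\mu_-=\frac12$ and $\mu_+=\pm\frac12$.
The right-hand side is then $0$, or $\frac12$ in the presence of a half-bound state, as in Levinson's theorem.
For $H_{m,\kappa}$ with $0<m<1$ and $\kappa\ne0$ it equals $-m$, which accounts for the two lateral edges of the triangle in \cite[Thm.~3.1]{IR}.
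If $V$ is bounded and equals $-(n^2+\frac14)r^{-2}$ for large $r$, with $n>0$, there are infinitely many eigenvalues and the right-hand side is $\frac14$.
Omitting a single eigenvalue would change the left-hand side by $1$.
\end{remark}

\section{The uniformly tempered case}\label{sec_uniform}

In this section $q$ is bounded on $\R$.
Let $\E$ be the $C^*$-algebra of \cite[Sec.~2]{IR}, generated by the products $a(D)b(X)$ with $a\in C([-\infty,\infty])$ and $b\in C_{\rm b}(\R)$.
Each such $a$ is a uniform limit of functions with compactly supported Fourier transform.
Hence every $B\in\E$ is a norm limit of operators with finite propagation, and
\begin{equation}\label{eq_band}
\lim_{M\to\infty}\ \sup_{\operatorname{dist}(I,I')\ge M}\big\|\one_I(X)B\one_{I'}(X)\big\|=0,
\end{equation}
where $I,I'$ are intervals.

The relevant coefficients are determined by the zero energy solution.
Let $\A$ be the unital $C^*$-algebra generated by the functions $x\mapsto\e^{2i\theta_0(t-x)}$, $t\in\R$.
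It is separable, translation invariant, and made of uniformly continuous functions.
We set
\begin{align*}
\E_\A&:=C^*\big(a(D)b(X)\mid a\in C_0([-\infty,\infty)),\ b\in\A\big)^+,\\
\J_\A&:=C^*\big(a(D)b(X)\mid a\in C_0(\R),\ b\in\A\big).
\end{align*}
These algebras form the unitized Wiener--Hopf extension of $\A$, see \cite{Rie}.
One has $\E_\A/\J_\A\cong\A\oplus\C$, and the image of $a(D)b(X)$ is $(a(-\infty)b,0)$.
We denote the corresponding index map by $\ind:K_1(\A)\to K_0(\J_\A)$.

\begin{theorem}\label{thm_alg}
The following statements are equivalent:
\begin{enumerate}
\item[(a)] $H$ is uniformly tempered.
\item[(b)] $\W$ belongs to $\E$, and
\begin{equation}\label{eq_spread}
\lim_{\epsilon\to0}\ \sup_{k>0}\big\|\one_{(0,\epsilon/k)}\,\one_{[-k^2,0]}(H)\big\|=0 .
\end{equation}
\end{enumerate}
If they hold, then $\SS\in\A$ and
\begin{equation}\label{eq_formula}
\W=1+\frac1{1+i\e^{\pi D}}\big(\SS(X)-1\big)+K\qquad\text{with }K\in\J_\A .
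\end{equation}
Moreover $\PP\in\J_\A$ and $\ind[\SS]_1=-[\PP]_0$.
\end{theorem}

Condition \eqref{eq_spread} is automatic if $H$ has finitely many eigenvalues and $0$ is not one of them.
For such operators, $\W\in\E$ is thus equivalent to \eqref{eq_unif}.

\begin{proof}
We assume (a) in steps (i) to (iv).

(i) Since $\nu(y)\le C\e^{2y}$, Lemma \ref{lem_Volterra} shows that $\rho_E$ is comparable to $\rho$ on $(-\infty,y-b]$ whenever $|E|\le\e^{-2y}$, for a fixed $b$.
The same is then true on $(-\infty,y]$, and so
\begin{equation}\label{eq_rhoE}
\rho_E(s)\le C\e^{\alpha(y-s)}\rho_E(y)\qquad\text{for }s\le y,\ |E|\le\e^{-2y}.
\end{equation}
By \eqref{eq_unif}, $u_0$ is not square integrable.
By \eqref{eq_rhoE}, a normalized eigenfunction with eigenvalue $-\kappa_j^2$ satisfies $\int_0^r|e_j|^2\le C(\kappa_jr)^{2-2\alpha}$ for $r\le1/\kappa_j$.
Since $N-z$ is bounded and $z$ is Lipschitz, each unit interval contains a bounded number of the points $\ln\kappa_j$.
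Summing over $\kappa_j\le k$, we find that the norm in \eqref{eq_spread} is $O(\epsilon^{1-\alpha})$.

(ii) We insert \eqref{eq_psi} in $\W=\U\F\Psi\U^*$.
The first term gives $1$.
For the second one, let $p=\frac12+i\xi$.
The kernels $\e^{ikr}$ and $\sin(kr)$ map $k^{p-1}$ to $\Gamma(p)\e^{i\pi p/2}r^{-p}$ and to $\Gamma(p)\sin(\frac{\pi p}2)r^{-p}$ respectively.
Since $\e^{i\pi p/2}/(2i\sin\frac{\pi p}2)=(1+i\e^{\pi\xi})^{-1}$, we obtain the second term of \eqref{eq_formula}, as in \cite{I}.

For the third one, let $[Jg](r):=r^{-1}g(1/r)$.
The operator $\U\F J\U^*$ equals $\Xi(D)$ for a continuous unimodular function $\Xi$, see \cite{DR}.
A change of variables then gives
\[
K=\Xi(D)\int_\R\e^{itD}h(t,X)\,\d t,\qquad h(t,x):=\sqrt{2/\pi}\;\e^{t/2}\eta(\e^{t-x},\e^x).
\]
For $t\ge0$ one has $|h(t,x)|\le C\e^{-t/2}$ by \eqref{eq_Jost}.
The same estimate shows that $\psi$ and $\psi'/k$ are bounded at $r=1/k$.
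Thus \eqref{eq_rhoE} gives $|h(t,x)|\le C(\e^{(1-\alpha)t}+\e^{t/2})$ for $t\le0$.
In addition, $h$ is locally Lipschitz in $t$, uniformly in $x$.

(iii) We show that $\SS$ and each $h(t,\cdot)$ belong to $\A$.
The spectrum of $\A$ is compact and metrizable, and the image of $\R$ is dense in it.
It is therefore enough to show that $\SS(x_n)$ and $h(t,x_n)$ converge whenever $x_n$ converges in this spectrum.

For such a sequence, $\theta_0(\cdot-x_n)$ converges locally uniformly, after subtraction of multiples of $\pi$, to a function $\theta_\infty$.
Any weak-$*$ cluster point $q_\infty$ of $q_n:=q(\cdot-x_n)$ satisfies $\theta_\infty'=\cos^2\theta_\infty-q_\infty\sin^2\theta_\infty$.
The zeros of $\sin\theta_\infty$ are therefore isolated, and $q_\infty$ is uniquely determined.
Hence $q_n\to q_\infty$ weak-$*$, and the transfer matrices at any fixed energy converge locally uniformly.
So do the zero energy solutions, normalized by $\rho(0)=1$ with a suitable sign.
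These solutions and their limit satisfy \eqref{eq_unif} with the same constants.

The function $q_n$ corresponds to the dilated potential $k_n^{-2}V(r/k_n)$, where $k_n=\e^{x_n}$.
Let $f_n$ and $v_n$ be its Jost solution and its regular solution at energy $1$.
They are locally bounded together with their derivatives, uniformly in $n$.
Any cluster point of $f_n$ satisfies \eqref{eq_Jost} for the limit potential.
By dominated convergence, any cluster point of $v_n$ solves the limit of \eqref{eq_Volterra} and satisfies the estimate of Lemma \ref{lem_Volterra}.
These properties determine the cluster points, so $f_n$ and $v_n$ converge.
The limit of $v_n$ is real and non-zero, hence its Wronskian with the limit of $f_n$ does not vanish.
It follows that $\SS(x_n)=\{\overline{f_n},v_n\}/\{f_n,v_n\}$ converges, and so does $\psi(r/k_n,k_n)=\frac1{2i}\big(\SS(x_n)f_n(r)-\overline{f_n(r)}\big)$.

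(iv) By (ii) and (iii), $t\mapsto h(t,\cdot)$ belongs to $L^1(\R;\A)$.
It can thus be approximated in this space by finite sums of products $g(t)b(x)$ with $g\in L^1(\R)$ and $b\in\A$.
Each product contributes an operator $a(D)b(X)$ with $a\in C_0(\R)$, so $K\in\J_\A$.
This proves \eqref{eq_formula} and (b).
The isometry $\W\in\E_\A$ is a lift of the unitary element $(\SS,1)$.
Hence $\PP=1-\W\W^*\in\J_\A$ and $\ind[\SS]_1=[1-\W^*\W]_0-[1-\W\W^*]_0=-[\PP]_0$.

(v) Conversely, assume (b).
By the intertwining relation, for any $M>1$,
\[
\big\|\one_{(0,\epsilon/k)}\one_{(0,k^2]}(H)\big\|\le\big\|\one_{(0,\epsilon/k)}\one_{(0,M^2k^2]}(\HD)\big\|+\big\|\one_{(M^2k^2,\infty)}(\HD)W\one_{(0,k^2]}(\HD)\big\|.
\]
The first term is at most $(\epsilon M)^{1/2}$, by computing a Hilbert--Schmidt norm.
The second one tends to $0$ as $M\to\infty$, uniformly in $k$, by \eqref{eq_band}.
Together with \eqref{eq_spread}, this provides $\epsilon>0$ such that $\|\one_{(0,\epsilon/k)}\one_{[-k^2,k^2]}(H)\|\le\frac12$ for all $k$.

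Let $\chi$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[\e,\infty)$.
For $R>0$ set $v:=\chi(\cdot/R)u_0$ and $k:=\epsilon/(\e R)$.
Then $\|v\|\le\frac12\|v\|+k^{-2}\|Hv\|$, while $\|Hv\|\le CR^{-2}\|u_0\|_{L^2(R,\e R)}$.
In terms of $m(y):=\int_{-\infty}^y\e^{2s}\phi_0^2\,\d s$, this gives
\[
m(y)\le C\big(m(y+1)-m(y)\big)\qquad\text{for all }y\in\R .
\]
It follows that $m(y)$ is comparable to $\e^{2y}\rho(y)^2$.
It also follows that $m(s)\le C\e^{-2c(y-s)}m(y)$ for $s\le y$, with some $c\in(0,1)$.
This is \eqref{eq_unif} with $\alpha=1-c$.
\end{proof}

\begin{remark}
For $H_{m,\kappa}$, the algebra $\A$ is contained in $C([-\infty,\infty])$ if $m$ is real, and it consists of $\frac\pi n$-periodic functions if $m=in$.
We thus recover the algebras of \cite{IR} without using special functions.
More generally, let $q$ be $\ell$-periodic, and let $\phi_0$ be a real Floquet solution with $j$ zeros per period and a multiplier of modulus larger than $\e^{-\ell}$.
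Then $H$ is uniformly tempered, and $\SS$ and $\PP$ are $\ell$-periodic.
By Theorem \ref{thm_main}(iii), the winding number of $\SS$ and the trace of $[\W,\W^*]$ over one period are both equal to $-j$.
The case $j=1$, $q=-n^2$ is \cite[Thm.~4.1]{IR}.
\end{remark}

\begin{remark}
If $|r^2V+\frac14|\le\gamma^2$ on $\R_+$ with $\gamma<1$, then $\W\in\E$ for every self-adjoint realization.
This range is optimal.
Indeed, the operators of Theorem \ref{thm_sharp} are not uniformly tempered, by Theorem \ref{thm_main}(iii), and they satisfy \eqref{eq_spread} trivially.
Their wave operators are therefore not in $\E$.
The value $\gamma=1$ is also the one at which the $p$-resonances of two-dimensional scattering occur, see \cite{ANRR}.
\end{remark}

\section{The slowly decaying case}\label{sec_slow}

For $V\sim v_0r^{-\sigma}$ with $1<\sigma<2$, it is asked in \cite[Sec.~4]{I} whether a formula like \eqref{eq_formula} holds with a remainder in $\J_\A$ for some subalgebra $\A$ of $C_{\rm b}(\R)$.
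Such a formula would imply $\W\in\E$.
The next statement shows that no choice of $\A$ works, so that the exponent $2$ is the borderline.

\begin{proposition}
Let $V$ be bounded and real, with $r^\sigma V(r)\to v_0\ne0$ as $r\to\infty$ for some $\sigma\in(1,2)$.
Let $H$ be its Dirichlet realization.
Then $\W\notin\E$.
\end{proposition}

\begin{proof}
Since $V$ is integrable, $W$ exists and its range is that of $\one_{(0,\infty)}(H)$, see \cite[Chap.~4]{Y}.
Let $b>0$ be such that $b':=b+v_0>0$.
Fix $a\in(\frac\sigma2,1)$ and $\chi\in C_c^\infty(\R_+)$ with $\|\chi\|=1$, and set
\[
v_R(r):=R^{-a/2}\chi\big((r-R)/R^a\big)\exp\big(i\sqrt b\,R^{-\sigma/2}r\big).
\]
As $R\to\infty$ one has $\|(R^\sigma\HD-b)v_R\|\to0$ and $\|(R^\sigma H-b')v_R\|\to0$.
With $I:=R^{-\sigma}[\frac b2,2b]$ and $I':=R^{-\sigma}[\frac{b'}2,2b']$, it follows that
\[
\big\|\one_I(\HD)W\one_{I'}(\HD)\big\|=\big\|\one_I(\HD)\one_{I'}(H)\big\|\longrightarrow1 .
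\]
By letting $b$ decrease to $\max(0,-v_0)$, we make $|\ln(b/b')|$ as large as we wish.
Hence $\W$ does not satisfy \eqref{eq_band}.
\end{proof}

\end{document}
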